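# Infrared decoupling and integer residual entropy for quantum impurities of any strength in d-wave superconductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang, Hu and Yu described Zn and Ni in superconducting cuprates by an Anderson orbital and a scalar potential. In slave-boson mean field theory they found sharp resonances near the Fermi level and no conventional Kondo effect. We analyze their models without approximation, as special cases of an arbitrary finite interacting impurity hybridized with nodal quasiparticles. At every bare coupling, the Pauli principle bounds the effective hybridization at energy $\Lambda$ by $[\ln(1/\Lambda)]^{-1/2}$ to leading order. The impurity therefore always reduces to a decoupled multiplet, and its residual entropy is the logarithm of an integer. The running coupling either vanishes as a power of $\Lambda$ or lies asymptotically between two universal multiples of this bound. Near a singlet–doublet transition of the second type, the Anderson orbital has a sharp resonance at an energy $\Omega$, with weight $1/[3\gamma\ln(1/\Omega)]$ on the singlet side, where $\gamma|\omega|$ is the hybridization density. On the doublet side the resonance has half this weight and the opposite bias. At infinite $U$ and weak hybridization, every transition is of this type.

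## I. Introduction

Scanning tunneling microscopy on Bi$_2$Sr$_2$CaCu$_2$O$_{8+\delta}$ shows a narrow resonance just below zero bias at Zn impurities, and resonances at positive bias at Ni impurities [1]. These spectra have been attributed either to potential scattering [2] or to a magnetic moment coupled to a host with vanishing density of states [3]. Zhang, Hu and Yu [4] combined both mechanisms in an Anderson model with a scalar potential. They obtained the observed signs of the bias and argued that the usual Kondo fixed point is absent. Their treatment of the repulsion was a slave-boson mean field approximation.

The best available picture beyond mean field theory comes from two methods, applied to hosts with density of states $|\omega|^r$. The numerical renormalization group gives the phases and spectra of particular models [5,6]. An expansion in the hybridization, due to Vojta and Fritz [7], identifies the $d$-wave value $r=1$ as an upper critical dimension of the singlet–doublet transition and gives its logarithmic corrections. Both methods have been extended to two channels [8]. Neither excludes an interacting fixed point at strong coupling for a general impurity. Triviality results exist for certain defects in free field theories [9], but they take conformal invariance as an input.

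Here we show that every finite impurity with a linearly vanishing hybridization density decouples at low energy, whatever its interactions, number of channels or hybridization strength (Results 1–3). We then find the asymptotically exact resonance of the Ni and Zn models near their transition (Result 4).

Three ingredients come from earlier work. Adding the bath shell by shell is Wilson's strategy [10], used rigorously for a marginal bosonic model at small coupling in Ref. [11]. Rounding bath energies so that most modes decouple follows Bravyi and Gosset [12]. The one-loop coefficient in Eq. (22) is that of Ref. [7]. The new ingredient is the operator bound (4), which supplies a small parameter when the Hamiltonian has none.

Section II treats the general impurity. Sections III and IV deal with Ni and Zn, and Sec. V contains the conclusions.

## II. Model Calculation for a General Impurity

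We take the quasiparticle band edge as the unit of energy and consider

$$
H=h+\sum_{j=1}^M\int_0^1 d\epsilon\,\big[\epsilon\,a_j^\dagger(\epsilon)a_j(\epsilon)+a_j^\dagger(\epsilon)F_j(\epsilon)+F_j^\dagger(\epsilon)a_j(\epsilon)\big].\tag{1}
$$

Here $h$ is any Hamiltonian that conserves fermion parity on a finite-dimensional space $\mathcal H_{\rm imp}$. The $F_j$ are parity-odd impurity operators and anticommute with the quasiparticle operators $a_j$. The only assumption is that

$$
\int_0^\Lambda d\epsilon\,\|F_j(\epsilon)-\sqrt\epsilon\,A_j\|^2\le\kappa^2\Lambda^{2+2\theta}\qquad(0<\Lambda\le1)\tag{2}
$$

for some odd operators $A_j$ and some $\kappa,\theta>0$. Hosts with $r>1$ correspond to $A_j=0$.

Let $B_{\lambda\Lambda}$ and $Y_{\lambda\Lambda}$ be the kinetic and hybridization terms of the modes in $(\lambda,\Lambda]$. Removing the modes below $\Lambda$ leaves $H_\Lambda=h+B_{\Lambda1}+Y_{\Lambda1}$, with ground energy $E_\Lambda$. We write

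$$K_\Lambda=H_\Lambda-E_\Lambda,\qquad L_\Lambda=\ln(1/\Lambda).$$

A smeared fermion operator has norm equal to the $L^2$ norm of its wave function. Expanding $F_j$ in a basis of impurity operators therefore gives $\|Y_{\lambda\Lambda}\|\le C\Lambda$. Constants $C$ depend on $M$, $\dim\mathcal H_{\rm imp}$, $\theta$ and upper bounds for $\kappa$ and $\|A_j\|$. Except in the free energy calculation, **they do not depend on $h$**.

### The Pauli bound

For $\Lambda\le\eta<1$ define

$$b_j=\int_\eta^1\epsilon^{-1/2}a_j\,d\epsilon,\qquad \tilde b_j=\int_\eta^1\epsilon^{-3/2}a_j\,d\epsilon .$$

The equation of motion $[a_j(\epsilon),H_\Lambda]=\epsilon a_j(\epsilon)+F_j(\epsilon)$ gives

$$
[\tilde b_j,H_\Lambda]=b_j+L_\eta A_j+r_j,\qquad r_j=\int_\eta^1\epsilon^{-3/2}(F_j-\sqrt\epsilon A_j)\,d\epsilon .\tag{3}
$$

The Schwarz inequality on dyadic intervals and (2) give $\|r_j\|\le C$. Fermi statistics give $\|b_j\|=\sqrt{L_\eta}$ and $\|\tilde b_j\|\le1/\eta$. If $Q$ projects on an energy interval of length $\eta$, subtracting its midpoint from $H_\Lambda$ shows that $\|Q[\tilde b_j,H_\Lambda]Q\|\le1$. Dividing (3) by $L_\eta$ proves the following.

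**Result 1.** *For $0\le\Lambda\le\eta<1$ and every spectral projection $Q$ of $H_\Lambda$ on an interval of length $\eta$,*

$$
\|QA_jQ\|\le L_\eta^{-1/2}+C/L_\eta .\tag{4}
$$

The leading coefficient is optimal. Take one channel with $F=\sqrt{\gamma\epsilon}\,d$ and $h=\gamma(1-\Lambda)d^\dagger d$. Then $H_\Lambda$ has a zero mode with bath amplitude $-\sqrt{\gamma/\epsilon}$ relative to $d$. The matrix element of $A$ between the two ground states is $(L_\Lambda+1/\gamma)^{-1/2}$.

We now introduce

$$
S_\Lambda=(1+K_\Lambda/\Lambda)^{-1/2},\qquad u_\Lambda=\max_j\|S_\Lambda A_jS_\Lambda\|+\kappa\Lambda^\theta .
$$

Apply (4) with $Q=\mathbf 1(K_\Lambda\le\sqrt\Lambda)$, and note that $\|S_\Lambda(1-Q)\|\le\Lambda^{1/4}$. This gives

$$u_\Lambda\le CL_\Lambda^{-1/2}.\tag{5}$$

Since $S_\Lambda$ commutes with the modes below $\Lambda$, condition (2) implies, for all $\lambda<\Lambda$ and with $u=u_\Lambda$,

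$$
\|S_\Lambda Y_{\lambda\Lambda}S_\Lambda\|\le Cu\Lambda,\qquad\text{that is,}\qquad \pm Y_{\lambda\Lambda}\le Cu(\Lambda+K_\Lambda).\tag{6}
$$

A trial state with these modes empty gives $E_\lambda\le E_\Lambda$. For small $u$ we obtain $0\le E_\Lambda-E_\lambda\le Cu\Lambda$ and

$$
(1-Cu)K_\Lambda+B_{\lambda\Lambda}-Cu\Lambda\le K_\lambda\le(1+Cu)K_\Lambda+B_{\lambda\Lambda}+Cu\Lambda .\tag{7}
$$

In particular $\Lambda+K_\Lambda\le2(\Lambda+K_\lambda)$. The spectral weight below $\Lambda$ in any normalized ground state $\psi$ of $H_\lambda$ therefore obeys

$$
\|\mathbf 1(K_\lambda\le\Lambda)A_j\psi\|^2\le16u_\Lambda^2 .\tag{8}
$$

### Flow of the many-body levels

We first show that $K_\Lambda$ has finitely many levels below $\Lambda/2$. Deleting the shell $(x,2x]$ from $H_\Lambda$ cannot lower the ground energy, so $B_{x,2x}\le K_\Lambda+Cx$. Dividing by $x$ and summing over $x=\Lambda,2\Lambda,\dots$ bounds the number of quasiparticles by $2K_\Lambda/\Lambda+C(1+L_\Lambda)$.

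Divide $(\Lambda,1]$ into bins of width at most $\delta$, and round each kinetic energy down to its bin edge. The resulting Hamiltonian $H^b_\Lambda$ satisfies

$$
0\le H_\Lambda-H_\Lambda^b\le\delta\,[\,2K_\Lambda/\Lambda+C(1+L_\Lambda)\,].\tag{9}
$$

In each bin only the modes spanned by the matrix elements of the $F_j(\epsilon)$ are coupled, and there are at most $C$ of them. The others are free and cost at least $\Lambda$. Thus $H^b_\Lambda$ has finitely many levels with excitation energy below $\Lambda$. The claim follows from (9) with $\delta$ small.

Fix $q$ with $q\le1/768$ and $q^\theta\le1/4$, and put $\Lambda_n=q^n$. A subscript $n$ refers to this cutoff. Let $y_k(n)$ be the $k$th min–max value of $K_n/\Lambda_n$, replaced by 1 if it exceeds 1. An occupied mode of the next shell costs at least $\Lambda_{n+1}$. Hence (7) gives, uniformly in $k$ and $h$,

$$
y_k(n+1)=\min\{1,\;y_k(n)/q\}+O(u_n).\tag{10}
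$$

The same relation holds within each symmetry sector.

Once the error in (10) stays below $1/4$, a level with $y_k\ge1/2$ keeps this property and tends to 1. Only finitely many levels are then left. If one of them does not tend to zero, it eventually dominates the error. It then at least doubles at each step until it passes $1/2$.

Consequently there is an integer $g\ge1$ such that $y_k\to0$ for $k\le g$ and $y_k\to1$ for $k>g$. We call the lowest $g$ states the *multiplet*. Their width $s_n=y_g(n)$ obeys $s_n\le qs_{n+1}+Cu_n$ for large $n$. Iterating this and using (5) gives

$$
s_n\le CL_n^{-1/2},\qquad y_{g+1}(n)\to1 .\tag{11}
$$

### Free energy

Let $Z_{\rm imp}=e^{-\beta F_{\rm imp}}$ be the partition function divided by that of the free bath, with the continuum limit taken at fixed $T=1/\beta$.

**Result 2.** *For every model satisfying (1) and (2),*

$$
F_{\rm imp}(T)=E_0-T\ln g+o(T),\tag{12}
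$$

*where $E_0$ is the ground energy of $H$ and $g$ is the positive integer in (11).*

The derivation replaces the bath above a cutoff by finitely many modes, decouples the bath below the cutoff, and evaluates the remaining trace.

Write $F_j=\sum_\alpha F_{j\alpha}X_\alpha$ in a basis of odd operators. The bath enters $Z_{\rm imp}$ only through the kernel

$$
\mathcal D_{\alpha\alpha'}(\tau)=\sum_j\int d\epsilon\,F^*_{j\alpha}F_{j\alpha'}\,k(\epsilon,\tau),\qquad k=\frac{e^{-\epsilon\tau}}{1+e^{-\beta\epsilon}} .
$$

To compare two baths, couple both to the impurity with amplitudes $\sqrt x$ and $\sqrt{1-x}$. By Wick's theorem,

$$\partial_x\ln Z_{\rm imp}=\beta\int_0^\beta d\tau\sum_{\alpha\alpha'}\delta\mathcal D_{\alpha\alpha'}(\tau)\,\langle X_\alpha^\dagger(\tau)X_{\alpha'}\rangle .$$

The correlator is bounded by $\|X_\alpha\|\|X_{\alpha'}\|$. Thus $|\delta\ln Z_{\rm imp}|\le C\beta\int_0^\beta\|\delta\mathcal D\|\,d\tau$. This also establishes the continuum limit.

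Let $\Lambda$ be the largest $\Lambda_n$ below $(\ln\beta)^{1/4}/\beta$, and put $L=L_\Lambda$. Then $\beta\Lambda$ is of order $L^{1/4}$, and $\beta\Lambda u_\Lambda\to0$. Bin the modes above $\Lambda$ with widths between $\delta/2$ and $\delta=\Lambda/L^2$, including the points $\Lambda_m$ among the bin edges. We have $\int_0^\beta|\partial_\epsilon k|\,d\tau\le2/\epsilon^2$ and $\int_\Lambda^1\|F_j\|^2\epsilon^{-2}d\epsilon\le CL$. Binning therefore changes $\ln Z_{\rm imp}$ by at most $C\beta\delta L\to0$.

Let $\mathcal V$ be the finite-dimensional space of the impurity and the coupled binned modes, and let $K^f$ be the restriction of $H_\Lambda^b-E_\Lambda$ to it. By (9) and (11), $K^f$ has $g$ levels of size $O(\Lambda L^{-1/2})=o(T)$. All its other levels exceed $\Lambda/2$.

By (9), the bound (6) holds on $\mathcal V$ with $K^f$ in place of $K_\Lambda$. It does not involve the energies of the modes below $\Lambda$, so we may discretize these arbitrarily finely and cancel their partition function. Hence $e^{\beta E_0}Z_{\rm imp}$ lies between the two quantities

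$$
[1+o(1)]\;\frac{{\rm Tr}_{\mathcal V}\,e^{-\beta(1\pm Cu)K^f}}{Z^f_0(\beta)},\tag{13}
$$

where $Z_0^f$ is the free partition function of the coupled binned modes.

At the smaller inverse temperature $\beta_1=L^{1/8}/\Lambda$,

$$\ln Z_0^f(\beta_1)\le C\sum_{i\ge0}e^{-\beta_1(\Lambda+i\delta/2)}\le CL^2e^{-L^{1/8}}\to0 .$$

So the denominator in (13) tends to 1. Moreover, the number of free states of these modes with energy at most $x$ satisfies $\mathcal N_0(x)\le2e^{\beta_1x}$.

It remains to bound the number $\mathcal N(x)$ of levels of $K^f$ up to an energy $x\ge\Lambda/2$. Normalized states in their span have $\langle K_\Lambda\rangle\le2x$ by (9). Fix a point $\Lambda_*$ of the sequence at and below which $Cu\le1/16$ in (7) and $y_{g+1}\ge1/2$. Let $B^b\le B$ denote binned kinetic energies.

If $32x\le\Lambda_*$, take the smallest $\Lambda_m\ge32x$. Equation (7) gives

$$\langle\tfrac12K_m+B^b_{\Lambda\Lambda_m}\rangle\le\Lambda_m/8$$

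on this span. No state in it can therefore be orthogonal to all products of a multiplet state at scale $\Lambda_m$ with a state having $B^b_{\Lambda\Lambda_m}<\Lambda_m/4$. Thus $\mathcal N(x)\le g\,\mathcal N_0(\Lambda_m/4)$, where $\Lambda_m\le32x/q$.

If $32x>\Lambda_*$, the inequality $B^b_{\Lambda1}\le K_\Lambda+C$ gives $\mathcal N(x)\le\dim\mathcal H_{\rm imp}\,\mathcal N_0(Cx)$ in the same way.

In both cases $\mathcal N(x)\le Ce^{C\beta_1x}$. Since $\beta_1/\beta\to0$, the levels above $\Lambda/2$ contribute at most $Ce^{-\beta\Lambda/8}\to0$ to (13). The other levels contribute $g+o(1)$, which proves (12).

### Flow of the coupling

Consider one step $\Lambda\to q\Lambda$. We drop the subscript $\Lambda$, mark new quantities by primes, and put $\ell=\ln(1/q)$. Suppose that $u$ is small, that $K$ has $g$ levels in $[0,s\Lambda]$ with $s\le q/4$, and that its remaining spectrum is at least $\Lambda/2$. Let $P$ project on these $g$ levels, let $P^\perp=1-P$, and define

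$$
\bar A_j=PA_jP,\qquad v^2=\Big\|\sum_j\bar A_j^\dagger\bar A_j\Big\|,\qquad
f=\max_{X\in\{A_j,A_j^\dagger\}}\|SP^\perp XP\|+\kappa\Lambda^\theta .
$$

We call $v$ the running coupling. Both $v$ and $f$ are at most $Cu$. We shall derive

$$u'\le2v+u/4,\qquad f'\le f/4+Cu^2,\tag{14}$$

$$
\bar A_i'=\bar A_i-\ell\sum_j\Big(\bar A_j^\dagger\bar A_i\bar A_j+\tfrac12\{\bar A_j^\dagger\bar A_j,\bar A_i\}\Big)+O\big(u^2(f+su+u^2)\big).\tag{15}
$$

Let $K^0=K+B_{q\Lambda,\Lambda}$ and $Y=Y_{q\Lambda,\Lambda}$, and let $P^0$ be $P$ times the projection on the shell vacuum. On the circle $|z|=q\Lambda/2$, the resolvent $R^0=(K^0-z)^{-1}$ obeys $\|S^{-1}R^0S^{-1}\|\le C/\Lambda$. By (6), the resolvent expansion in $Y$ converges in this weighted norm, with ratio $Cu$. Its contour integral gives $P'$.

We identify the old and new multiplets through the isometry

$$J=P'P^0(P^0P'P^0)^{-1/2}=P^0+J_1+J_2+\cdots,\qquad\|S^{-1}J_k\|\le(Cu)^k,$$

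which commutes with all symmetries. In (15), $\bar A_i'$ means $J^\dagger A_iJ$. Since $P^0J$ is Hermitian and $J^\dagger J=P^0$, we have $P^0J_2=-\frac12J_1^\dagger J_1$.

The first-order term is $J_1=(2\pi i)^{-1}\oint R^0YR^0P^0\,dz$. Replacing $F_j(\epsilon)P$ by $\sqrt\epsilon\,\bar A_j$ changes $S^{-1}J_1$ by $O(f)$. Neglecting the multiplet energies changes it by $O(su)$. To this accuracy

$$J_1=-\sum_j\int_{q\Lambda}^{\Lambda}\frac{d\epsilon}{\sqrt\epsilon}\,a_j^\dagger(\epsilon)\bar A_jP^0 .$$

The first-order terms of $J^\dagger A_iJ$ vanish, because $J_1$ creates exactly one shell fermion. At second order, anticommuting $A_i$ past this fermion gives

$$J_1^\dagger A_iJ_1=-\ell\sum_j\bar A_j^\dagger\bar A_i\bar A_j+O\big(u^2(f+su)\big).$$

Also $P^0A_iJ_2=-\frac12\bar A_iJ_1^\dagger J_1+O(fu^2)$, and similarly for $J_2^\dagger A_iP^0$. Here $J_1^\dagger J_1=\ell\sum_j\bar A_j^\dagger\bar A_j+O(u(f+su))$. Higher orders are $O(u^4)$. This proves (15).

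For (14), let $\tilde S=(1+K/q\Lambda)^{-1/2}$. Equation (7) and the gap give

$$\|\tilde S^{-1}S'\|\le\sqrt2,\qquad\|\tilde SS^{-1}\|\le1,\qquad\|\tilde SS^{-1}P^\perp\|\le\sqrt{3q}.$$

Splitting $A_j=\bar A_j+P^\perp A_j+PA_jP^\perp$, we find

$$\|S'A_jS'\|\le2v+4\sqrt{3q}\,\|SA_jS\|,$$

which gives the first inequality. For the second, write

$$XJ=X(J-P^0)+P^0XP^0+P^\perp XP^0$$

and multiply on the left by $S'P'^\perp$. The first two terms are $O(u^2)$, using $\|P'^\perp P^0\|\le Cu$. The third is at most $\sqrt{6q}\,\|SP^\perp XP\|$. This proves (14).

By (5) and (11), these recursions apply at all large $n$. There are two possibilities.

If $u_n>16v_n$ for all large $n$, then $u_{n+1}\le\frac38u_n$. So $u_n$ decays as a power of $\Lambda_n$.

Otherwise $u\le16v$ at some late step. There (15) gives $v'\ge v/2$, and (14) gives

$$u'\le6v\le12v',\qquad f'/v'\le f/(2v)+Cv .\tag{16}$$

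Hence $u\le16v$ persists and $f_n/v_n\to0$. The error in (15) is then $o(v^3)$. The cubic term, viewed as a column of operators indexed by $i$, has norm at most $2\ell v^3$. Thus $v_{n+1}^{-2}-v_n^{-2}\le4\ell+o(1)$. Summing this, and using (4) for the opposite bound, we arrive at the following.

**Result 3.** *Either $u_n=O(\Lambda_n^p)$ for some $p>0$ (the regular case), or*

$$
\tfrac14\le\liminf_n L_nv_n^2\le\limsup_n L_nv_n^2\le M\tag{17}
$$

*(the marginal case). A multiplet whose states all have the same fermion parity is regular.*

The last statement holds because the odd operators $\bar A_j$ then vanish. By (8), the spectral weight of $A_j$ within $\Lambda$ of the Fermi level is always $O(1/L_\Lambda)$. In the regular case it vanishes as a power of $\Lambda$.

## III. Model Calculation for the Nickel Impurity

The Hamiltonians of Ref. [4] are

$$
H=H_{\rm BCS}+W\sum_\sigma c_{0\sigma}^\dagger c_{0\sigma}+\epsilon_dn_d+Un_{d\uparrow}n_{d\downarrow}+\frac1{\sqrt N}\sum_{\mathbf k\sigma}V_{\mathbf k}(c^\dagger_{\mathbf k\sigma}d_\sigma+{\rm h.c.}),\tag{18}
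$$

with gap $\Delta_0\cos2\varphi$ and a symmetric band of constant density of states $N_F$. For Ni, $V_{\mathbf k}=V$.

The local Nambu propagator of the host is the unit matrix times $G_0(z)=N^{-1}\sum_{\mathbf k}z/(z^2-E_{\mathbf k}^2)$. At low frequency $G_0=O(\omega\ln|\omega|)$ and $-{\rm Im}\,G_0/\pi=N_F|\omega|/\Delta_0+O(|\omega|^3)$. Summing the potential exactly gives a hybridization function with no anomalous part:

$$
\Sigma_{\rm Ni}=\frac{V^2G_0}{1-WG_0},\qquad-\frac1\pi{\rm Im}\,\Sigma_{\rm Ni}=\gamma|\omega|\,[1+O(\omega\ln|\omega|)],\qquad\gamma=\frac{N_FV^2}{\Delta_0}.\tag{19}
$$

The orbital therefore sees an equivalent normal bath, with conserved spin and charge (see also Ref. [13]).

Treating the electrons and holes of this bath as separate channels gives (1) with $M=4$, $\theta=1/2$, $\kappa\propto V$ and $A_j\in\{\sqrt\gamma\,d_\sigma,\sqrt\gamma\,d_\sigma^\dagger\}$. Any bound states that $W$ splits off the band are counted as impurity orbitals. Results 1–3 thus hold for all $V$, $W$, $\epsilon_d$ and $U$, including $U=\infty$.

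### Phases at infinite $U$

At fixed $n$ the levels $y_k(n)$ are continuous in $\epsilon_d$. By (10), a level above $1/2$ at a late step never returns, and the step from which this holds does not depend on $\epsilon_d$. A small change of $\epsilon_d$ can therefore only remove states from the multiplet. In particular, the values of $\epsilon_d$ with a purely even multiplet form an open set, and so do those with a purely odd one.

As $\epsilon_d\to\pm\infty$ at fixed $n$, the hybridization shifts the low levels by $O(1/|\epsilon_d|)$. So the multiplet is a singlet for large positive $\epsilon_d$ and a doublet for large negative $\epsilon_d$. The real line is connected, so **for every $V$ and $W$ there is a transition point whose multiplet contains both parities**.

For small $V$ we can identify these points. Then $u_n\le CV$ for all $n\ge0$, and (10) applies from the start. Only the empty and singly occupied levels of $h$ can begin below $1/2$. The multiplet is therefore a singlet, a doublet, or both together.

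In the last case (10) forces $s_n=O(V)$ for all $n$, so (14) and (15) apply at every step. Initially $v$ and $u$ are both of order $V$, and $v$ changes by only $O(V^3)$ per step. By (14), the condition $u\le16v$ is reached after a number of steps independent of $V$. It persists by (16). Thus, at small $V$, every transition point is marginal and has residual entropy $\ln3$.

### The resonance

Let $G_d$ be the spin-averaged Green function of the orbital in a ground state $\psi$ of $H_\lambda$,

$$
G_d(z)=\tfrac12\sum_\sigma\langle\psi|\,d_\sigma(z-K_\lambda)^{-1}d_\sigma^\dagger+d_\sigma^\dagger(z+K_\lambda)^{-1}d_\sigma\,|\psi\rangle .
$$

The limit $\lambda\to0$ is taken first. The estimates below are uniform in $\lambda$.

**Result 4.** *For any $U$, $V$ and $W$, let $\epsilon_c$ be a marginal point whose multiplet consists of a singlet and a doublet with one more electron. As $\epsilon_d\to\epsilon_c$ within either phase, there is an energy $\Omega\to0^+$ such that, for each nonreal $\zeta$,*

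$$
3\gamma\,\Omega L_\Omega\,G_d(\Omega\zeta)\to
\begin{cases}\dfrac1{\zeta-1}&\text{in the singlet phase,}\\[2mm]\dfrac{1/2}{\zeta+1}&\text{in the doublet phase.}\end{cases}\tag{20}
$$

*For $U=\infty$ and sufficiently small $V$, every boundary point of either phase is of this kind.*

The last statement was shown above. To derive (20), let $P$ project on the three lowest states. Spin and charge conservation give

$$\sqrt\gamma\,Pd_\sigma P=t\,|0\rangle\langle\sigma|,\qquad v^2=2|t|^2.\tag{21}$$

All products $\bar A_j^\dagger\bar A_i\bar A_j$ vanish. The sum $\sum_j\bar A_j^\dagger\bar A_j$ equals $2|t|^2$ on the singlet and $|t|^2$ on the doublet. When $u\le16v$, Eq. (15) becomes

$$
t'=t\,\big[1-\tfrac32\ell|t|^2+O\big(v^2(f/v+s+v)\big)\big].\tag{22}
$$

At $\epsilon_c$, the hypotheses of the step and the condition $u\le16v$ hold strictly at some large $n_1$. By continuity they hold at $n_1$ for nearby $\epsilon_d$. Iterate up to the last step $m$ before $s_n=y_3(n)$ exceeds $q/4$. Within either phase $m$ is finite, and by continuity $m\to\infty$ as $\epsilon_d\to\epsilon_c$.

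Equation (10) gives $s_m\ge q^2/8$. Define $\Omega=s_m\Lambda_m$, the singlet–doublet splitting at this step. The upper level subsequently flows to $y=1$, so the lower one determines the phase.

Iterating (10) backward and (16) forward gives

$$s_n\le q^{m-n}+CL_n^{-1/2},\qquad f_n/v_n\le C\,(2^{n_1-n}+L_n^{-1/2}).$$

By (22), each step increases $|t|^{-2}$ by $3\ell$, up to errors whose sum is $O(\sqrt m)$. Therefore

$$|t_m|^2=\frac{1+o(1)}{3L_\Omega},\qquad u_m\le C|t_m|,\qquad f_m=o(|t_m|).\tag{23}$$

Now restore all lower modes. Put $\Lambda=\Lambda_m$, $K^0=K_\Lambda+B_{\lambda\Lambda}$ and $z=\Omega\zeta$. We have $\|S^{-1}(z\mp K^0)^{-1}S^{-1}\|\le C_\zeta/\Omega$. The resolvent expansion and (6) then give

$$
\big\|S^{-1}[(z\mp K_\lambda)^{-1}-(z\mp K^0)^{-1}]S^{-1}\big\|\le C_\zeta\,u/\Omega .\tag{24}
$$

By (7), $\langle\psi|K^0|\psi\rangle\le Cu\Lambda$. The vector $\psi_0=\mathbf 1(K^0\le\sqrt u\,\Lambda)\psi$ thus satisfies $\|S^{-1}(\psi-\psi_0)\|^2\le C\sqrt u$. Since $\sqrt u\,\Lambda<\Omega$, it involves only the lower multiplet level. Moreover,

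$$\|S(A_j\psi-\bar A_j\psi_0)\|\le Cu^{5/4}+f=o(|t|).$$

The vector $\bar A_j\psi_0$ involves only the upper level, and on it $K^0=\Omega+o(\Omega)$. Together with (24), this yields

$$
\langle A_j\psi|(z\mp K_\lambda)^{-1}|A_j\psi\rangle=\frac{\|\bar A_j\psi_0\|^2}{z\mp\Omega}+o(|t|^2/\Omega).
$$

From the singlet an electron can be added, with weight $|t|^2$ for each spin. From the doublet an electron can be removed, with weight $|t|^2$ summed over spin. Inserting (23) proves (20).

Convergence of Green functions off the real axis implies local weak convergence of their spectral measures. The resonance therefore has width $o(\Omega)$, with weight $1/(3\gamma L_\Omega)$ on the singlet side and $1/(6\gamma L_\Omega)$ on the doublet side.

For comparison, the mean field propagator of Ref. [4] has residue $b_0^2/(1+2\gamma b_0^2L_\Omega)$ to logarithmic accuracy, where $b_0$ is the slave-boson amplitude. For $\gamma b_0^2L_\Omega\gg1$ this is too large by a factor $3/2$. On the doublet side $b_0=0$, and the mean field misses the resonance altogether.

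## IV. Model Calculation for the Zinc Impurity

For Zn, $V_{\mathbf k}=V\cos2\varphi$ in (18). Define

$$G_1(z)=\frac1N\sum_{\mathbf k}\frac{\Delta_0\cos^22\varphi}{z^2-E_{\mathbf k}^2}.$$

The Nambu propagator between the Zn site and the $d$-wave combination of its neighbors is $G_1\sigma_x$. The propagator of that combination with itself is $zG_1/\Delta_0$. Inserting the potential $T$ matrix $W(\sigma_z-WG_0)^{-1}$ again gives a diagonal hybridization function, with electron component

$$
\Sigma_{\rm Zn}=V^2\left[\frac{zG_1}{\Delta_0}-\frac{WG_1^2}{1+WG_0}\right].\tag{25}
$$

At low frequency $G_1(\omega)=G_1(0)+O(\omega^2\ln|\omega|)$, where $G_1(0)$ is negative and tends to $-2N_F$ for a wide band. The hybridization density thus has the form (19), with

$$\gamma=\frac{N_FV^2}{\Delta_0}\,[WG_1(0)]^2 .\tag{26}$$

For $W\ne0$, everything in Sec. III carries over with this $\gamma$. For $W=0$ the density is cubic and $A_j=0$, so every point is regular. The marginal behavior of Zn is therefore produced by the scalar potential.

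The electron propagator on the Zn site couples to the hole component $-G_d(-z)$ of the orbital. The equations of motion give exactly

$$
G_{11}(0,0;z)=\frac{G_0}{1-WG_0}-\frac{V^2G_1^2}{(1-WG_0)^2}\,G_d(-z).
$$

Near a transition of the kind in Result 4, Eqs. (20) and (26) imply

$$
\frac{3N_FW^2}{\Delta_0}\,\Omega L_\Omega\,G_{11}(0,0;\Omega\zeta)\to
\begin{cases}\dfrac1{\zeta+1}&\text{in the singlet phase,}\\[2mm]\dfrac{1/2}{\zeta-1}&\text{in the doublet phase.}\end{cases}\tag{27}
$$

On the singlet side, the peak on the Zn site lies below the Fermi level, as in Refs. [1,4]. Its weight is $\Delta_0/(3N_FW^2L_\Omega)$, which depends on $V$, $U$ and $\epsilon_d$ only through the peak position. On the doublet side the peak lies above the Fermi level and has half this weight.

## V. Conclusions

A finite impurity with a linearly vanishing hybridization density always reduces at low energy to a decoupled multiplet. Its residual entropy is $\ln g$ with $g$ an integer, even at transition points. The moment may be quenched, since the multiplet may be a singlet. However, the running coupling vanishes in every case, so there is no interacting fixed point of the overscreened or critical Kondo type. This gives the conclusion of Ref. [4] an exact form at all couplings and for any number of orbitals and channels. Near the singlet–doublet transition, Eqs. (20) and (27) replace the mean field resonance.

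Several remarks delimit these results.

(1) Result 2 cannot be extended to $r<1$. There the symmetric noninteracting level already has residual entropy $2r\ln2$ [5].

(2) Exchange couplings are covered if the sites on which they act are included in the impurity and the remaining host obeys (2). A potential tuned exactly to a zero-energy resonance, or a disorder-induced density of states at the Fermi level, violates (2). As in Ref. [4], the order parameter is held fixed.

(3) Results 1–3, and the existence of a transition at $U=\infty$, need no small parameter. The hypothesis of Result 4 has been verified here only for $U=\infty$ and small $V$. We have not proved it at strong hybridization, nor have we proved that the transition is unique.

(4) Equations (20) and (27) are asymptotic in $\ln(1/\Omega)$. At the observed resonance energies, the corrections may be appreciable.
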